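# On simplex equations in four and more dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $d$, a generic set of $2d+2$ vectors in a $d$-dimensional space is shown to give a solution of the $d$-simplex equation. The corresponding free bosonic and fermionic lattice models do not split into layers, and their commuting transfer matrices are diagonalized. Conversely, for $d\ge3$, an ice-type solution is necessarily free if its one-particle matrices are irreducible and have nonzero diagonal entries. All nondegenerate ice-type solutions are found.

## 1 Introduction

The Yang–Baxter equation (YBE) and the tetrahedron equation (TE) [1] are local conditions for commutativity of transfer matrices in two and three dimensions. Bazhanov and Stroganov [2] extended them to any dimension $d$. To write their equation, put
$$n=d+1,\qquad N=n(n-1)/2 .$$
Call the numbers $a=1,\dots,n$ *vertices*, and the $N$ unordered pairs $ab$ *lines*. Let each line carry a vector space $V_{ab}$, and let $R_a$ be an invertible operator acting on the $d$ spaces $V_{ab}$, $b\neq a$. The (non-constant) $d$-simplex equation is
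$$R_1R_2\cdots R_n=R_n\cdots R_2R_1 .\tag{1.1}$$
For $d=4$ it is the four-simplex equation (FSE).

We shall also use the direct-sum version
$$r_1r_2\cdots r_n=r_n\cdots r_2r_1 .\tag{1.2}$$
Here $r_a$ is a $d\times d$ matrix with rows and columns labelled by $b\ne a$. It acts in $\mathbb C^N$ on the coordinates $ab$ and fixes the others. If $F$ denotes either the symmetric algebra $\mathrm{Sym}$ or the exterior algebra $\Lambda$, then (1.2) implies (1.1) for $R_a=F(r_a)$, with the graded tensor product in the second case. We call such solutions *free*.

Kashaev and Sergeev [3] solved the FSE by means of the pentagon and ten-term relations. They observed that the resulting model is only a stack of independent three-dimensional ones. Their construction has been extended to all dimensions [4, 5], and other solutions have been found, e.g. [6, 7, 8]. However, the problem of obtaining a genuinely four-dimensional model has remained. It was restated in 2024 by Sergeev [9], who proposed new solutions and left open what theory they describe.

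This paper constructs such models in every dimension and determines them within the class of *ice-type* solutions. By this we mean that each $V_{ab}$ has a finite or infinite basis $|0\rangle,|1\rangle,\dots$ of occupation numbers, and each $R_a$ conserves their sum. We also admit the fermionic case, where each $V_{ab}$ has an even vector $|0\rangle$ and an odd vector $|1\rangle$ as a basis and the tensor product is graded. We normalize $R_a$ to fix the empty state. Its one-particle block is then a matrix $r_a$, and these matrices satisfy (1.2). For $d=2$ the class contains the six-vertex model and its higher-spin versions.

Call a matrix *admissible* if it is invertible, has nonzero diagonal entries, and is irreducible, i.e. not block triangular in any ordering of its indices. Our main result has three parts.

**(A)** *Let $p_1,q_1,\dots,p_n,q_n$ be vectors of a $d$-dimensional space $U$, any $d$ of them independent. Form the columns*
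$$\mathrm{in}_a=(p_1,\dots,p_{a-1},q_{a+1},\dots,q_n)^T,\qquad \mathrm{out}_a=(q_1,\dots,q_{a-1},p_{a+1},\dots,p_n)^T,$$
*and define $r_a$ by*
$$\mathrm{out}_a=r_a\,\mathrm{in}_a .\tag{1.3}$$
*Then (1.2) holds. Each operator $F(r_a)$ defines a genuinely $d$-dimensional model in the sense of Sec. 3. The transfer matrices commute and have simple joint spectrum on a generic inhomogeneous lattice.*

**(B)** *For $d\ge3$, every ice-type solution with admissible one-particle matrices is free, up to rescaling of the basis vectors. In particular, there is no such ungraded solution with finitely many states.*

**(C)** *For $d\ge3$, every solution of (1.2) by matrices with all minors nonzero is given by (1.3), up to rescaling of the coordinates and simultaneous transposition.*

The scope of these statements should be kept in mind. The solutions (1.3) are non-constant, and the models are free. By (B), freeness cannot be avoided in the class considered, but nothing is claimed about solutions outside it.

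A condition on the auxiliary operators is also necessary. Let $R_{n-1}$ and $R_n$ be copies of an arbitrary operator, and let each remaining $R_a$ interchange the lines $\{a,n-1\}$ and $\{a,n\}$. Then (1.1) holds, but says only that a transfer matrix commutes with itself.

Free models in three dimensions go back to [10, 11], and the passage from (1.2) to (1.1) is standard [6, 12]. The construction closest to (A) is that of Dimakis and Korepanov [7]. For even $d$ their solutions are parameterized by $\mathrm{Gr}(d/2+1,d+1)$ and have the layered form of [3]; for odd $d$ they are obtained by a reduction. The idea behind (B), that additional conservation laws forbid scattering in more than one spatial dimension, is due to Coleman and Mandula [13] and, for classical waves, to Zakharov and Schulman [14]. Our proof is algebraic and uses a single equation (1.1), with no spectral parameter.

In Sec. 2 we prove the simplex relation and give examples. Sec. 3 treats the lattice models. In Sec. 4 plane waves are constructed for an arbitrary admissible solution. They are used to prove (B) in Sec. 5 and (C) in Sec. 6.

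## 2 Simplex relation for a change of basis

In this section the ground field is arbitrary.

**Proposition 1.** *If all the columns $\mathrm{in}_a$ and $\mathrm{out}_a$ are bases of $U$, then the matrices (1.3) satisfy (1.2).*

*Proof.* Apply both sides of (1.2) to the column with entries $p_aq_b\in\mathrm{Sym}^2U$, $a<b$.

First let the matrices act in the order $1,\dots,n$. By induction on $a$, the entries on the lines of $a$ form the column $p_a\,\mathrm{in}_a$ just before $r_a$ acts, and $p_a\,\mathrm{out}_a$ just after. The entry $ab$ undergoes the changes
$$p_aq_b\ \xrightarrow{\ r_a\ }\ p_ap_b\ \xrightarrow{\ r_b\ }\ q_ap_b .\tag{2.1}$$
In the opposite order, $r_a$ transforms $q_a\,\mathrm{in}_a$ into $q_a\,\mathrm{out}_a$, and
$$p_aq_b\ \xrightarrow{\ r_b\ }\ q_aq_b\ \xrightarrow{\ r_a\ }\ q_ap_b .\tag{2.2}$$
The results coincide, so it remains to show that the products $p_aq_b$, $a<b$, are linearly independent.

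This is clear for $d=1$. In general, let $\sum c_{ab}p_aq_b=0$. The pairs with indices $2,\dots,n$ satisfy the hypothesis on the columns $\mathrm{in}_a$ in the space $U/\langle p_1\rangle$. Induction on $d$ gives $c_{ab}=0$ for $a\ge2$. Then $\sum_b c_{1b}q_b=0$, and all $c_{1b}$ vanish because $\mathrm{in}_1$ is a basis. ∎

Any $d$ of the $2n$ vectors miss at least one index $a$. Hence any $d$ of them are independent precisely when all minors of all the $r_a$ are nonzero. Every matrix with nonzero minors occurs as $r_n$ in such a solution: it determines $q_1,\dots,q_d$ from a basis $p_1,\dots,p_d$, and $p_n,q_n$ can be chosen generically.

**Example 1.** Over $\mathbb C$, the operators $\Lambda(r_a)$ give a two-state fermionic solution of (1.1). The operators $\mathrm{Sym}(r_a)$ give an ungraded solution in Fock spaces. Both are parameterized by an open subset of $\mathrm{Gr}(d,2d+2)$. If $r_n$ has positive entries, the vertex weights $\mathrm{Sym}(r_n)$ are nonnegative.

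**Example 2.** Over a finite field $\mathbb F$ with at least $2n$ elements, take the vectors $(1,\tau,\dots,\tau^{d-1})$ for distinct $\tau$. Each $r_a$ permutes $\mathbb F^d$. As in [6], this gives an ungraded solution of (1.1) with $|\mathbb F|$ states on a line.

**Example 3.** Let $\tau_1<\dots<\tau_n$ be real. Let $v_b$ be the images of the standard basis vectors in the quotient $U_0$ of $\mathbb C^n$ by $(1,\dots,1)$ and $(\tau_1,\dots,\tau_n)$. Put
$$U=U_0\oplus\mathbb Ce,\qquad p_b=v_b+e,\qquad q_b=v_b-e .$$
The relation $\sum_b(\tau_a-\tau_b)v_b=0$ shows that $\mathrm{in}_a$ and $\mathrm{out}_a$ are bases. After the coordinate $ab$ is multiplied by $|\tau_a-\tau_b|^{1/2}$, it gives
$$r_a=1-2\,\frac{\gamma\gamma^T}{\gamma^T\gamma},\qquad \gamma_b=\operatorname{sgn}(a-b)\,|\tau_a-\tau_b|^{1/2}.$$
These are orthogonal reflections, so all the operators $F(r_a)$ are unitary. For generic $\tau_b$ the matrices are admissible.

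## 3 Dispersion relation and transfer matrices

From now on the field is $\mathbb C$. Place a matrix $r$ at every site of $\mathbb Z^d$. A one-particle plane wave with multipliers $w_1,\dots,w_d$ exists when
$$\Pi(w)=\det(\operatorname{diag}w-r)$$
vanishes.

If the model splits into independent layers, in one or several directions, each branch of this relation is independent of the momentum across the corresponding layers. Each irreducible factor of $\Pi$ is then *quasi-homogeneous*, i.e. an eigenvector of some nonzero vector field $\sum v_bw_b\partial_b$ with constant $v_b$. We call the model *genuinely $d$-dimensional* if $\Pi$ is irreducible and not quasi-homogeneous.

For comparison, a matrix of the form used in [3] exchanges the even and odd positions, so its $\Pi$ is quasi-homogeneous with $v=(1,-1,1,-1)$. A reducible matrix has a reducible $\Pi$.

**Proposition 2.** *An admissible matrix $r$ gives a genuinely $d$-dimensional model. At the generic point of $\Pi=0$, the kernel of $\operatorname{diag}w-r$ is spanned by one vector $k$, which is a generic point of $\mathbb P^{d-1}$.*

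*Proof.* Expand $G=(\operatorname{diag}w-r)^{-1}$ in the variables $w_b^{-1}$, as a sum over paths in the directed graph of nonzero entries of $r$. A shortest path from $b$ to $c$ exists by irreducibility and is determined by its set of vertices. Its contribution cannot cancel, so all $G_{bc}\ne0$.

Since $\Pi$ has degree one in each variable, different factors of it would involve disjoint sets of variables. This is excluded by $\partial_b\partial_c\log\Pi=-G_{bc}G_{cb}\neq0$. Next, $\Pi$ contains $w_1\cdots w_d$ and all the monomials $w_1\cdots w_d/w_b$, so it is not quasi-homogeneous.

Each entry of the adjugate matrix $\Pi G$ is nonzero and misses a variable, and therefore is not divisible by $\Pi$. Hence the generic kernel is a line and all $k_b\ne0$. As $w_b=(rk)_b/k_b$, the ratios of the $k_b$ generate a field of transcendence degree $d-1$. ∎

Now consider a periodic layer with sites $s=(s_1,\dots,s_{d-1})$, $1\le s_j\le L_j$. Attach a pair $p_{j,h},q_{j,h}\in U$ to the hyperplane $s_j=h$, and a pair $p,q$ to the layer itself. Assume that any $d$ of these vectors are independent. At the site $s$ put the matrix which transforms
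$$(p_{1,s_1},\dots,p_{d-1,s_{d-1}},p)^T\quad\text{into}\quad(q_{1,s_1},\dots,q_{d-1,s_{d-1}},q)^T .$$
The matrices of two layers $(p,q)$ and $(p',q')$ at the same site are $r_n$ and $r_{n-1}$ of (1.3), with $(p_d,q_d)=(p,q)$ and $(p_n,q_n)=(q',p')$.

Compose the matrices of the layer, and multiply the output of each horizontal line of direction $j$ by a twist $\kappa_j$. Write the result as $\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ with respect to the horizontal and vertical lines. The transfer matrix is obtained by applying $F$ and taking the trace, or for fermions the supertrace, over the horizontal lines. The usual Gaussian formula gives
$$T(p,q)=\det(1-A)^{\mp1}F(t),\qquad t=D+C(1-A)^{-1}B ,\tag{3.1}$$
with the upper sign for bosons. The bosonic trace converges for small $\kappa$, and (3.1) continues it rationally.

**Proposition 3.** *The operators $T(p,q)$ commute. For small $\kappa$, the equations*
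$$\prod_hp_{j,h}(k)=\kappa_j\prod_hq_{j,h}(k),\qquad j=1,\dots,d-1,\tag{3.2}$$
*have distinct solutions $k_s\in\mathbb P(U^*)$ labelled by the sites. The operators have a common eigenbasis, with eigenvalues*
$$\det(1-A)^{\mp1}\prod_s\left(\frac{q(k_s)}{p(k_s)}\right)^{m_s},\tag{3.3}$$
*where $m_s\ge0$ for bosons and $m_s=0,1$ for fermions. The joint spectrum is simple.*

*Proof.* For $k\in U^*$ put
$$f_s(k)=\prod_j\Big(\prod_{h<s_j}q_{j,h}(k)\prod_{h>s_j}p_{j,h}(k)\Big).$$
The matrix at $s$ takes the incoming amplitudes $p_{j,s_j}(k)f_s$ and $p(k)f_s$ to $q_{j,s_j}(k)f_s$ and $q(k)f_s$. These amplitudes agree on the edges between neighbouring sites, and (3.2) is the boundary condition. Thus $f(k)$ is an eigenvector of $t$ with eigenvalue $q(k)/p(k)$.

At $\kappa=0$, the points $k_s$ given by $p_{j,s_j}(k_s)=0$ for all $j$ are distinct transversal solutions of (3.2). Moreover, $f_{s'}(k_s)\ne0$ exactly when $s'_j\ge s_j$ for all $j$, so the vectors $f(k_s)$ form a basis. Both facts persist for small $\kappa$.

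This basis does not depend on $p,q$, which gives (3.3) and commutativity. Commutativity extends to all $\kappa$ by rationality. Finally, the polynomials $\prod_sq(k_s)^{m_s}$ in $q$ are pairwise non-proportional by unique factorization. ∎

Propositions 1–3 prove (A).

## 4 Plane waves

Consider an arbitrary ice-type solution, and fix $m\ge1$. Let $H$ be the space of $m$-particle states of all $N$ lines. Let $W_a\subset H$ be spanned by the states with all particles on the lines of $a$. Let $L\subset H$ be spanned by the states with all particles on a single line, and write its elements as $\psi=\sum\psi_{ab}$.

For parameters $x_1,y_1,\dots,x_n,y_n$ put
$$(i_{ab},o_{ab})=\begin{cases}(x_b,y_b),&b<a,\\(y_b,x_b),&b>a,\end{cases}$$
and define maps $L\xrightarrow{\alpha}\bigoplus_aW_a\xrightarrow{\beta}H$ by
$$(\alpha\psi)_a=\sum_{b\ne a}(o_{ab}-i_{ab}R_a)\psi_{ab},\qquad
\beta\varphi=\sum_a\big(x_aR_n\cdots R_{a+1}-y_aR_1\cdots R_{a-1}\big)\varphi_a .\tag{4.1}$$
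We write $\alpha(z)$ and $\beta(z)$ when all $x_a=1$ and $y_a=z_a$.

**Proposition 4.** *One has $\beta\alpha=0$.*

*Proof.* Following (2.1), let $Y_c$ be the sum of the $\psi_{ab}$, $a<b$, with the coefficient $x_ay_b$ if $c<a$, $x_ax_b$ if $a\le c<b$, and $y_ax_b$ if $b\le c$. Then $Y_c-R_cY_{c-1}=x_c(\alpha\psi)_c$, whence
$$\sum_ax_aR_n\cdots R_{a+1}(\alpha\psi)_a=Y_n-R_n\cdots R_1Y_0 .$$
Following (2.2) instead, we find that the second sum in $\beta\alpha\psi$ equals $Y_n-R_1\cdots R_nY_0$. Now use (1.1). ∎

For $m=1$ these definitions involve only a solution of (1.2). A vector $u$ with $\alpha(z)u=0$ will be called a *plane wave*. Put
$$\xi=(z_bu_{ab})_{a<b},\qquad k_a=(i_{ab}u_{ab})_{b\ne a}.$$
The preceding proof shows that, on the lines of $a$,
$$r_{a-1}\cdots r_1\,\xi=k_a,\qquad r_{a+1}\cdots r_n\,\xi=z_ak_a .\tag{4.2}$$
The equations for $u$ at the vertex $a$ have the determinant
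$$P_a(z)=\det\big(\operatorname{diag}(o_{ab})-r_a\operatorname{diag}(i_{ab})\big).$$
This is the polynomial $\Pi$ of $r_a$ in the variables $w_b=o_{ab}/i_{ab}=z_b^{\pm1}$, cleared of denominators. It does not contain $z_a$.

**Proposition 5.** *Let admissible matrices satisfy (1.2). Then there is a plane wave $u$ over a field $K=\mathbb C(z_1,\dots,z_n)$ of transcendence degree $d-1$, such that any $d-1$ of the $z_a$ are algebraically independent. For each $a$, the vector $k_a$ is a generic point of $\mathbb P^{d-1}$, and the ratios of its entries generate $K$.*

*Proof.* Let $K$ be the function field of the irreducible hypersurface $P_n(z_1,\dots,z_d)=0$. Any $d-1$ of these $d$ variables are independent in $K$. By Proposition 2, the equations at the vertex $n$ have a solution $(u_{an})$ with nonzero entries. Fix it, and put $x_a=1$, $y_a=z_a$ for $a\le d$.

The components $\rho_{a,b}$ of $\rho=\alpha u$ are homogeneous linear functions of the unknowns $u_{ab}$ ($a<b\le d$), $x_n$ and $y_n$. Impose the equations
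$$\rho_{a,b}=0\quad(a<b\le d),\qquad \rho_{1,n}=0 .$$
There is one equation fewer than unknowns, so a nonzero solution exists. For this solution $\rho_1=\rho_n=0$, and each remaining $\rho_a$ is supported on the lines $ba$, $b<a$, and $an$.

On collections with these supports, $\beta$ depends only on $z_2,\dots,z_d$. When these variables are zero, $\beta$ keeps the components on the lines $ba$ and applies $r_n$ to the components on the lines $an$, so it is injective. Since $z_2,\dots,z_d$ are independent, it is also injective over $K$. Proposition 4 gives $\rho=0$.

If $x_n=0$ and $y_n\ne0$, the equations at the vertex $1$ make the coefficient of $z_n$ in $P_1$ vanish. If $x_n=y_n=0$, some $u_{ab}$ with $a,b\le d$ is nonzero. The matrix defining $P_a$, with its row and column $n$ deleted, is then singular. In either case a nonzero polynomial in $d-1$ of the variables $z_1,\dots,z_d$ vanishes in $K$, which is impossible.

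We may therefore normalize $x_n=1$ and put $z_n=y_n$. As $u_{an}\ne0$, we have $P_a(z)=0$ for all $a$. Thus $(z_b)_{b\ne a}$ is a generic point of $P_a=0$. These variables generate $K$, because $P_c=0$, $c\ne a$, is a nontrivial linear equation for $z_a$. The remaining assertions follow from Proposition 2. ∎

Let $X\subset(\mathbb C^*)^n$ be the irreducible variety with generic point $z$. It has codimension two.

**Proposition 6.** *If $d\ge3$, the coordinatewise products of two points of $X$ are Zariski dense in $(\mathbb C^*)^n$. The same is then true of products of any $m\ge2$ points.*

*Proof.* In logarithmic coordinates, the conormal space at a smooth point of $X$ defines a line in $\mathbb P^{n-1}$. If two such lines are skew, multiplication $X\times X\to(\mathbb C^*)^n$ is a submersion at the corresponding pair, and we are done. Otherwise all the lines lie in one plane or pass through one point.

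In the first case, since $n\ge4$, a nonzero field $\sum v_bz_b\partial_b$ with constant coefficients is tangent to $X$. Choose $a$ so that $v_b\ne0$ for some $b\ne a$. The field is tangent to $P_a=0$, so $P_a$ is quasi-homogeneous. This contradicts Proposition 2.

In the second case there is a relation $\sum\mu_b\,d\log z_b=0$ on $X$ with constant $\mu\ne0$. Choose any three indices $a,b,c$, and fix the other $d-2$ coordinates at generic values. Then $P_a=0$ is a bilinear relation between the nonconstant functions $z_b$ and $z_c$. Its four coefficients are nonzero, because $\Pi$ contains the monomials $\prod w$, $\prod w/w_b$, $\prod w/w_c$ and $1$.

The same applies to the other two pairs. Thus $z_a,z_b,z_c$ are fractional linear functions of one another, with six distinct zeros and poles. Taking residues gives $\mu_a=\mu_b=\mu_c=0$. Hence $\mu=0$, a contradiction. ∎

## 5 Absence of interaction

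Let $e_{ab}$ be the standard basis of $\mathbb C^N$. We compare $R_a$ with $F(r_a)$ by identifying $|s\rangle_{ab}$ with $e_{ab}^s$.

**Proposition 7.** *Let $m\ge2$, and let all diagonal entries of the $r_a$ be nonzero. Suppose that $R_a=F(r_a)$ on states with fewer than $m$ particles. Then $\ker\beta(z)=\operatorname{im}\alpha(z)$ in the $m$-particle sector for generic $z\in\mathbb C^n$.*

*Proof.* The spaces are finite-dimensional and $\beta\alpha=0$. By semicontinuity of ranks, it is enough to consider $z=0$, where
$$(\alpha\psi)_a=\sum_{b>a}\psi_{ab}-R_a\sum_{b<a}\psi_{ab}.$$
Let $\beta\varphi=0$. Choosing the $\psi_{ab}$, $b>a$, successively for $a=1,2,\dots$ and subtracting $\alpha\psi$, we can assume that $\varphi_a$ contains none of the states $|m\rangle_{ab}$, $b>a$. We show that then $\varphi=0$.

Put $\sigma_0=0$ and $\sigma_c=R_c\sigma_{c-1}+\varphi_c$, so that $\sigma_n=\beta\varphi=0$. Reading the recursion backwards, we see that every line with both indices at most $c$ is empty in $\sigma_c$.

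Suppose that $a$ is the least index with $\varphi_a\ne0$. Then $\sigma_a=\varphi_a$, so only lines $ab$ with $b>a$ are occupied in $\varphi_a$. Each basis state occurring in it occupies at least two of these lines. Let $b$ be the least index for which $ab$ is occupied in one of these states.

Let $\pi$ be the projection on the states in which at least one line $ac$, $c>b$, is occupied. It fixes $\varphi_a$, kills $\varphi_{a+1},\dots,\varphi_b$, and commutes with $R_{a+1},\dots,R_b$. The operators $R_{a+1},\dots,R_{b-1}$ fix $\varphi_a$, since their lines are empty. Therefore
$$\pi\sigma_b=R_b\varphi_a .$$
Write $\varphi_a=\sum_{s<m}|s\rangle_{ab}\otimes\chi_s$, where $\chi_s$ has $m-s$ particles on the lines $ac$, $c>b$. Take $s\ge1$ with $\chi_s\ne0$. The part of $R_b\varphi_a$ with $m-s$ particles on those lines and $s$ particles on $ab$ is
$$\big((r_b)_{aa}\big)^s\,|s\rangle_{ab}\otimes\chi_s\ne0 .$$
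But the line $ab$ is empty in $\sigma_b$, a contradiction. ∎

**Proposition 8.** *Let $d\ge3$, and let an ice-type solution have admissible one-particle matrices. Then, after rescaling of the basis vectors, $R_a=\Lambda(r_a)$ in the fermionic case and $R_a=\mathrm{Sym}(r_a)$ in the ungraded case. In the latter case every line carries all occupation numbers.*

*Proof.* We use induction on the number of particles. Let $m\ge2$, and suppose that the assertions hold below $m$.

*Step 1: comparison with the free solution.* Define $j:F^m(\mathbb C^N)\to H$ to keep the monomials involving at least two lines and to kill the powers $e_{ab}^m$. By the induction hypothesis, the operator
$$\Phi_a=jF(r_a)-R_aj$$
kills every monomial with a particle outside the lines of $a$. It takes values in $W_a$. We have
$$jF(r_n\cdots r_1)-R_n\cdots R_1j=\sum_aR_n\cdots R_{a+1}\,\Phi_a\,F(r_{a-1}\cdots r_1),$$
and a similar identity for the opposite order. Their left-hand sides agree by (1.1) and (1.2).

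Take $m$ independent copies $(z^l,u^l)$ of the plane wave of Proposition 5, and apply both identities to the product $\xi^1\cdots\xi^m$. By (4.2),
$$\beta(Z)\varphi=0,\qquad Z_a=\prod_lz_a^l,\qquad\varphi_a=\Phi_a(k_a^1\cdots k_a^m).$$
The $Z_a$ are algebraically independent by Proposition 6. Hence Proposition 7 gives
$$\varphi=\alpha(Z)\psi\tag{5.1}$$
for some $\psi$ with coefficients in the function field of $X^m$.

In the fermionic case $L=0$, so $\varphi=0$. The vectors $k_a^l$ are generic, so $\Phi_a=0$, which completes the induction step. In the rest of the proof $F=\mathrm{Sym}$.

*Step 2: reduction to one vertex.* Fix $a$ and omit it from the notation. Put
$$I_b=\prod_lk_b^l,\qquad O_b=\prod_l(rk^l)_b .$$
Equation (5.1) at this vertex reads
$$R\Big(j(k^1\cdots k^m)+\sum_bf_b|m\rangle_b\Big)=j(rk^1\cdots rk^m)+\sum_bg_b|m\rangle_b,\qquad f_bO_b=g_bI_b .\tag{5.2}$$
Here $f_b|m\rangle_b=-i_{ab}\psi_{ab}$ and $g_b|m\rangle_b=-o_{ab}\psi_{ab}$. If the line has no state $|m\rangle$, we put $f_b=g_b=0$. By Proposition 5, we may regard $f_b,g_b$ as rational functions of independent vectors $k^1,\dots,k^m\in\mathbb C^d$, homogeneous of degree one in each.

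Let $\mathcal S$ be the space of symmetric multilinear forms in these vectors, and put $\delta=\dim\mathcal S$. Let $\mathcal A\subset\mathcal S$ be spanned by the coefficients of $j(k^1\cdots k^m)$ and $j(rk^1\cdots rk^m)$. Let $\mathcal B$ be the $\mathbb C$-span of the coefficients of the vector on which $R$ acts in (5.2). By that equation, $\mathcal B$ contains $\mathcal A$ and all $f_b,g_b$. Counting coefficients gives
$$\dim\mathcal B\le\delta-d+\#\{b:f_b\ne0\}\le\delta .\tag{5.3}$$

The annihilator of $\mathcal A$ in $\mathcal S^*=\mathrm{Sym}^m\mathbb C^d$ consists of the sums $\sum c_be_b^m$ for which
$$\sum c_b(re_b)^m=\sum c'_be_b^m$$
with some $c'$. Comparing the spans of the derivatives of order $m-1$, we see that $r$ maps the coordinate subspace given by the support of $c$ onto that given by the support of $c'$. The supports coincide because the diagonal entries of $r$ are nonzero. By irreducibility, either $c=0$ or all $c_b\ne0$. Consequently,
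$$\dim\mathcal A\ge\delta-1,\qquad\mathcal A+\mathbb CI_b=\mathcal S\quad\text{for every }b.\tag{5.4}$$
By (5.3), at least $d-1\ge2$ of the $f_b$ are nonzero.

*Step 3: divisibility.* Admissibility implies that the $2d$ linear forms $k_b$, $(rk)_b$ are pairwise non-proportional. In particular, $I_b$ and $O_b$ are coprime, and (5.2) gives
$$f_b,g_b\in\mathcal S\quad\Longrightarrow\quad f_b\in\mathbb CI_b .\tag{5.5}$$

Moreover, nonzero forms $\Delta_b\in\langle I_b,O_b\rangle$ and $\Delta_c\in\langle I_c,O_c\rangle$ are coprime for $b\ne c$. Indeed, if both coefficients of $\Delta_b$ are nonzero, it has rank two with respect to every splitting of its $m$ arguments into two groups, and so it is irreducible. Otherwise its factors are values of one of the linear forms above. A common factor could therefore arise only if $\Delta_b$ and $\Delta_c$ were irreducible and proportional. Then
$$\langle k_b,(rk)_b\rangle=\langle k_c,(rk)_c\rangle=\langle k_b,k_c\rangle ,$$
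which contradicts irreducibility of $r$ for $d\ge3$.

*Step 4: absence of poles.* Suppose that $\mathcal B\not\subset\mathcal S$. By (5.3) and (5.4), $\dim\mathcal A=\delta-1$ and $\mathcal B=\mathcal A\oplus\mathbb C\theta$ with $\theta\notin\mathcal S$.

Let $f_b\ne0$. The functions $f_b,g_b$ cannot both lie in $\mathcal A$, since (5.5) and (5.4) would then give $\mathcal A=\mathcal S$. Thus $\theta$ is a multiple of one of them modulo $\mathcal A$. On the other hand, some nontrivial combination $h=\lambda f_b+\mu g_b$ lies in $\mathcal A$. With $\Delta_b=\lambda I_b+\mu O_b$ we get
$$f_b=hI_b/\Delta_b,\qquad g_b=hO_b/\Delta_b .$$
Hence $\theta$ is symmetric and $\Delta_b\theta$ is a polynomial. This holds for two different indices $b$. By Step 3, $\theta$ is a polynomial, and so $\theta\in\mathcal S$, a contradiction.

Thus $\mathcal B\subset\mathcal S$. By (5.5), $f_b=\lambda_bI_b$ and $g_b=\lambda_bO_b$ with constants $\lambda_b$, not all zero. Then (5.4) gives $\mathcal B=\mathcal S$, and (5.3) shows that every $\lambda_b$ is nonzero. In particular, every line has a state $|m\rangle$.

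Finally, the vector
$$\lambda_b|m\rangle_{ab}=-\psi_{ab}\Big/\prod_lu_{ab}^l$$
is the same whether it is computed at the vertex $a$ or at the vertex $b$. Take it as the new basis vector $|m\rangle_{ab}$. Equation (5.2) becomes $R(k^1\cdots k^m)=rk^1\cdots rk^m$ at every vertex. ∎

This proves (B). The six-vertex model shows that the restriction $d\ge3$ is necessary.

## 6 Classification

We need the following theorem, due to Hartfiel and Loewy [15] for $d\le3$ and to Loewy [16] for $d\ge4$. Let $r$ be an irreducible $d\times d$ matrix. Suppose that, for every partition of the indices into two sets with at least two elements each, one of the two off-diagonal blocks has rank at least two. Then any matrix with the same principal minors as $r$ is conjugate by a diagonal matrix to $r$ or to $r^T$. The hypotheses hold if all minors of $r$ are nonzero.

**Proposition 9.** *Let $d\ge3$, and let matrices with all minors nonzero satisfy (1.2). After rescaling the coordinates of $\mathbb C^N$, and possibly transposing all the matrices, they have the form (1.3), with any $d$ of the vectors $p_a,q_a$ independent.*

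*Proof.* We recover the vectors from the linear relations among the $P_a$, in the manner of the Hilbert–Burch theorem. The coefficients of $P_a$ are, up to sign, the principal minors of $r_a$, so all $2^d$ of them are nonzero.

*Step 1: the vectors.* Choose a generic $c\in\mathbb C^n$. For each set $J$ with $|J|\le d-1$, the projection $X\to\mathbb C^J$ is dominant. Hence there is a point of $X$ whose coordinate $z_b$ equals $c_b$ exactly for $b\in J$. Evaluating the polynomials
$$\prod_{b\notin J}(z_b-c_b),\qquad|J|\le d-1,$$
at these points gives a triangular matrix with nonzero diagonal. So these $2^n-n-1$ polynomials are independent on $X$. The polynomials of degree at most one in each variable which vanish on $X$ therefore form a space of dimension at most $n+1$.

This space contains the $2n$ polynomials $P_a$ and $z_aP_a$. Thus the space $U^*\subset\mathbb C^{2n}$ of polynomial identities
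$$\sum_a(q_a-z_ap_a)P_a=0\tag{6.1}$$
has dimension at least $n-1=d$. Its coordinates $p_a,q_a$ are elements of the dual space $U$.

If $p_1=\dots=p_d=0$ in (6.1), the monomials divisible by $z_1\cdots z_d$ give $p_n=q_n=0$. The monomial $\prod_{b\ne a}z_b$ then gives $q_a=0$ for each $a$. Hence $\dim U=d$, and $p_1,\dots,p_d$ is a basis.

*Step 2: the principal minors.* Let $M(z)$ be the $n\times d$ matrix with rows $q_a-z_ap_a$, and let $M_a$ be obtained by deleting row $a$. Since $\det M_n\ne0$, equation (6.1) and Cramer's rule give
$$(-1)^a\det M_a=\nu P_a$$
with a nonzero common factor $\nu$. Neither $\det M_a$ nor $P_a$ contains $z_a$, so $\nu$ is constant.

The determinants of $\mathrm{in}_a$ and $\mathrm{out}_a$ occur, up to sign, among the coefficients of $\det M_a$. They are therefore nonzero, and (1.3) defines matrices $\tilde r_a$. Row $b$ of $M_a$ is
$$\pm\big(o_{ab}(\mathrm{in}_a)_b-i_{ab}(\mathrm{out}_a)_b\big).$$
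Hence the polynomial $P_a$ of $\tilde r_a$ is proportional to that of $r_a$. Both have coefficient one at $\prod_bo_{ab}$, so $r_a$ and $\tilde r_a$ have the same principal minors.

By the quoted theorem, each $r_a$ is diagonally conjugate to $\tilde r_a$ or to $\tilde r_a^T$. In particular, all minors of $\tilde r_a$ are nonzero, and any $d$ of the $2n$ vectors are independent. Simultaneous transposition preserves (1.2) and the polynomials $P_a$. We may thus assume that $r_a$ is diagonally conjugate to $\tilde r_a$ for all $a$ in a set $E$ with $|E|\ge n/2$.

*Step 3: a common rescaling.* Let $u$ be the plane wave of Proposition 5. All maximal minors of $M(z)$ vanish in $K$, so there is a nonzero $k\in U^*\otimes K$ with $q_a(k)=z_ap_a(k)$ for all $a$. The products $p_a(k)p_b(k)$ form a plane wave for the $\tilde r_a$. By Proposition 2, $k$ is a generic point of $\mathbb P(U^*)$.

The kernel at each vertex is one-dimensional. For $a\in E$, the ratios $u_{ab}/(p_a(k)p_b(k))$ therefore differ from each other by constant factors. Any two vertices share a line. After multiplying $u$ by an element of $K^*$, we consequently have
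$$u_{ab}=\eta_{ab}\,p_a(k)p_b(k),\qquad \eta_{ab}\in\mathbb C^*,\tag{6.2}$$
whenever $a\in E$.

Now let $a\notin E$. The $2d$ elements $u_{ab}$, $z_bu_{ab}$ are the entries of $k_a$ and $r_ak_a$. Since all minors of $r_a$ are nonzero, any $d$ of them span the others over $\mathbb C$. By (6.2), the $2|E|>d$ elements with $b\in E$ lie in the space $\{p_a(k)\ell(k):\ell\in U\}$. Hence all of them do.

So for every $b$ we have $u_{ab}=p_a(k)\ell(k)$ and $z_bu_{ab}=p_a(k)\ell'(k)$ with $\ell,\ell'\in U$. As $k$ is generic, $\ell q_b=\ell'p_b$ in $\mathrm{Sym}^2U$. Thus $\ell$ is proportional to $p_b$, and (6.2) holds on every line.

Rescale the coordinates so that all $\eta_{ab}=1$. The plane wave equations become $r_a\,\mathrm{in}_a(k)=\mathrm{out}_a(k)$. Since $k$ is generic, this is (1.3). ∎

## 7 Summary

Formula (1.3) solves the simplex equation in every dimension, the two sides being two factorizations of one change of basis in the space of quadratic forms. The resulting bosonic and fermionic models do not split into layers, and their transfer matrices have the spectrum (3.3). For $d=4$ this gives genuinely four-dimensional solutions of the FSE, including unitary ones.

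For $d\ge3$, Propositions 8 and 9 show that these solutions and their transposes exhaust the ice-type solutions with nonzero one-particle minors. Under the weaker condition of admissibility, the solution is still free. An interacting solution of the FSE must therefore have a non-admissible one-particle matrix or lie outside the ice class.
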